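\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{S}^1}
\newcommand{\Diff}{\mathrm{Diff}_+^\omega(\T)}
\newcommand{\pstar}{(\star)}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A counting proof for groups with infinitely many ends\\ acting analytically on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez, Filimonov, Kleptsyn, Malicet, Meni\~no, Navas and Triestino proved that a finitely generated, locally discrete group of real-analytic circle diffeomorphisms with infinitely many ends is virtually free and has property $\pstar$. We give a short proof, based on a pigeonhole count of elements of bounded distortion. The count shows that no factor of a splitting over a finite group acts minimally. It also leads to a direct proof of property $\pstar$, so that the theorem of Deroin, Kleptsyn and Navas on free groups need not be quoted.
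\end{abstract}

\tableofcontents

\section{Foreword and results}

A Fuchsian group has critical exponent at most $1$, as one sees by comparing areas in the hyperbolic plane. A finitely generated subgroup acting minimally on the circle already has exponent $1$, and its Poincar\'e series diverges there. If such a subgroup were a proper free factor, the exponent of the whole group would exceed $1$. Hence a proper free factor never acts minimally.

In the group $\Diff$ of orientation-preserving real-analytic circle diffeomorphisms, the counterparts of Fuchsian groups are the \emph{locally discrete} subgroups. The counterpart of the description of cusps by parabolic elements is \emph{property $\pstar$} of \cite{DKN09}: a point of the minimal set that no element expands must have nontrivial stabilizer. We show that the argument above survives in this setting, with the pigeonhole principle in place of hyperbolic area. This gives a short proof of the main theorem of \cite{seven}.

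\begin{thmA}[{\cite[Theorem A]{seven}}]\label{t:main}
A finitely generated, locally discrete subgroup of $\Diff$ with infinitely many ends is virtually free and has property $\pstar$.
\end{thmA}

The converse results of \cite{seven}, which take property $\pstar$ as a hypothesis, are not discussed here.

\paragraph{Motivations --}
Property $\pstar$ implies that a minimal action is Lebesgue ergodic and that an exceptional minimal set has measure zero \cite{DKN09}. Theorem~\ref{t:main} therefore answers questions of Ghys, Hector and Sullivan for the groups it covers.

\paragraph{State of the art --}
The proof in \cite{seven} splits the group by Stallings' theorem. Factors that do not act minimally are virtually free, by results of Hector and Ghys, and the work lies in excluding a minimal factor. This is done at a non-expandable point. One bounds how often words meet cosets of its stabilizer, finds elements close to the identity on shrinking complex discs, plays ping-pong with them on the Bass--Serre tree, and applies Ghys' commutator lemma \cite{proches}. When there is no non-expandable point, virtual freeness rests on Deroin's classification of expanding groups \cite{Deroin}. Property $\pstar$ is finally taken from the theorem of Deroin, Kleptsyn and Navas on free groups \cite{DKN18}.

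We keep the reduction to a minimal factor and replace the rest by one count, Proposition~\ref{p:count}. The point is to build words that \emph{contract at every step}. Their distortion is then bounded on a fixed interval, where local discreteness applies directly. No non-expandable point, complex extension or commutator is needed, and neither is Deroin's theorem. We then prove property $\pstar$ in full. All the results we quote are stated in Section~\ref{s:basic}.

Several ideas come from earlier work. Multiplying sums of derivatives along a tree of words is the ``growing trees'' argument of \cite{DKN18}, used again in \cite{seven}. The Fuchsian model above is the gap argument of Dal'bo, Otal and Peign\'e \cite{DOP}. That local discreteness limits the number of contracting elements underlies Deroin's entropy criterion \cite{Poisson}, and the work of He, Jiao and Xu on critical exponents \cite{HJX}, where free subsemigroups also appear. Section~\ref{s:star} is a shortened form of the strategy of \cite{DKN18} (see also \cite{pingpong}). The sets $X_t$, their first returns, and the plan of showing that their components are finite in number and have periodic endpoints are due to those authors. Here the count shows directly that these sets meet the minimal set, and minimal and exceptional actions are treated together.

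\paragraph{Outline of the paper --}
Section~\ref{s:basic} contains the definitions and the quoted results, and Section~\ref{s:count} the count. Virtual freeness is proved in Section~\ref{s:free}. A reader willing to quote \cite{DKN18}, as \cite{seven} does, can stop there. Property $\pstar$ is proved in Section~\ref{s:star}.

\section{Basic definitions and preliminaries}\label{s:basic}

\subsection{Ends and groups}

The number of ends of a finitely generated group is that of its Cayley graph. Virtually cyclic groups have at most two ends. We use two classical theorems.

\begin{thm}[Stallings \cite{Stallings}]\label{t:stallings}
A finitely generated group with infinitely many ends is an amalgamated product $H_1*_ZH_2$ with $H_1\ne Z\ne H_2$, or an HNN extension $H*_Z$, where $Z$ is finite.
\end{thm}

The groups $H_1,H_2$, or $H$, are the \emph{factors} of the splitting. They are finitely generated, because $Z$ is finite.

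\begin{thm}[Karrass, Pietrowski, Solitar \cite{KPS}]\label{t:KPS}
An amalgamated product or HNN extension over a finite group, whose factors are finitely generated and virtually free, is virtually free.
\end{thm}

Words are read from right to left. The word $g=s_n\cdots s_1$ has first letter $s_1$, last letter $s_n$, and \emph{initial segments} $g_i=s_i\cdots s_1$, with $g_0=\id$.

\subsection{Dynamics}

The circle has length $1$. A group acting on it without finite orbits has a unique minimal set $\Lambda$, which is the circle or a Cantor set; in the second case it is called \emph{exceptional} \cite[\S2.1]{Navas}. By minimality and compactness, every open set $W$ meeting $\Lambda$ has a finite set $U$ of group elements such that
\begin{equation}\label{e:cover}
\Lambda\subset\bigcup_{u\in U}u^{-1}(W).
\end{equation}

\begin{dfn}
A group $G\subset\Diff$ is \emph{locally discrete} if, for every open interval $I$ meeting a minimal set, no sequence in $G\setminus\{\id\}$ converges to the identity in the $C^1$ topology on $I$.
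\end{dfn}

By analyticity this is the same as asking that the identity be isolated among the restrictions to $I$, which is the wording of \cite{seven}.

\begin{dfn}
A point $x$ is \emph{non-expandable} if $g'(x)\le1$ for all $g\in G$. A group $G\subset\Diff$ without finite orbits has \emph{property $\pstar$} if every non-expandable point of $\Lambda$ has nontrivial stabilizer.
\end{dfn}

Actions that are not minimal are described by the next theorem.

\begin{thm}\label{t:nonmin}
Let $G\subset\Diff$ be finitely generated.
\begin{enumerate}[\bf i.]
\item \emph{(Hector's lemma; see \cite{Ghys87} and \cite[Proposition 3.7]{Matsuda}.)} If $G$ is locally discrete and has a finite orbit, it is virtually cyclic.
\item \emph{(Ghys \cite[Th\'eor\`eme 4]{Ghys87}.)} If $G$ has an exceptional minimal set, it is virtually free.
\end{enumerate}
\end{thm}

We also need two standard facts. A finitely generated subgroup of $\Diff$ with no invariant probability measure has an element with a hyperbolic fixed point in $\Lambda$ (Sacksteder's theorem, in the form of \cite{DKN07}; see \cite[\S3.2]{Navas}). A $C^2$ diffeomorphism with irrational rotation number has nonzero powers converging to the identity in the $C^1$ topology (Herman \cite[Ch.~VII]{Herman}; see \cite{NT}).

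\begin{lem}\label{l:hyp}
Let $G\subset\Diff$ be finitely generated, locally discrete and without finite orbits.
\begin{enumerate}[\bf i.]
\item Every open set meeting $\Lambda$ contains a hyperbolic fixed point of some element.
\item There are $f\in G$ and a finite set $U\subset G$ such that, for each $y\in\Lambda$, some $u\in U$ satisfies $(f^nu)'(y)\to0$ as $n\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G$ preserved a probability measure, the rotation number would be a homomorphism, with infinite image since there is no finite orbit \cite[\S2.2]{Navas}. Some generator would then have irrational rotation number, and Herman's theorem would contradict local discreteness. So Sacksteder's theorem gives $f\in G$ and $p\in\Lambda$ with $f(p)=p$ and $f'(p)<1$. The first assertion holds because the orbit of $p$ is dense in $\Lambda$. For the second, apply \eqref{e:cover} to a small interval around $p$.
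\end{proof}

\section{Technical tools: distortion and counting}\label{s:count}

\subsection{Distortion}

Let $S$ be a finite symmetric generating set of $G$, and let $C>0$ bound $|(\log s')'|$ for all $s\in S$. For a word $g=s_n\cdots s_1$ and an interval $I$, the chain rule gives
\begin{equation}\label{e:dist}
\log\frac{g'(y)}{g'(x)}\le C\sum_{i<n}|g_i(I)|\qquad\text{for }x,y\in\overline I.
\end{equation}
The next lemma goes back to Schwartz; compare \cite[\S2.1]{DKN18} for both lemmas.

\begin{lem}\label{l:schwartz}
If $\sum_{i<n}g_i'(x)\le M$ and $|y-x|\le\frac{\log2}{2CM}$, then $g_i'(y)\le2g_i'(x)$ for all $i\le n$.
\end{lem}

\begin{proof}
Let $I$ be the interval between $x$ and $y$. If the claim holds on $I$ for all $j<i$, then $\sum_{j<i}|g_j(I)|\le2M|I|$, and \eqref{e:dist} gives the claim on $I$ for $i$.
\end{proof}

\begin{lem}\label{l:div}
Let $G$ be as in Lemma~\ref{l:hyp} and let $x\in\Lambda$. The sums $\sum_{i\le n}g_i'(x)$ along geodesic words are unbounded. In particular $\sum_{g\in G}g'(x)=\infty$.
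\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{l:schwartz}, the derivatives of all elements of $G$ are uniformly bounded on a neighbourhood of $x$. That neighbourhood contains a hyperbolic fixed point, a contradiction.
\end{proof}

\subsection{Counting}

In this subsection $G\subset\Diff$ is locally discrete and has no finite orbit. The following lemma replaces the comparison of areas.

\begin{lem}\label{l:pack}
Let $I$ be an open interval centred at $x\in\Lambda$, and let $D>0$. There is $K$ such that, for every $r\in(0,1]$, at most $K/r$ elements $g\in G$ satisfy
\[
r/2<g'(x)\le r\qquad\text{and}\qquad|(\log g')'|\le D\ \text{ on }I.
\]
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$. For these elements the functions $\log(g'/r)$ are $D$-Lipschitz on $I$ and bounded by $D+\log2$. By the Arzel\`a--Ascoli theorem they fall into $N$ classes of uniform diameter at most $\eta$, with $N$ independent of $r$. Cut the circle into at most $2/(\eta r)$ arcs of length at most $\eta r$. If there are more than $2N/(\eta r)$ elements, two distinct ones $g,h$ satisfy
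\[
|g(x)-h(x)|\le\eta r\qquad\text{and}\qquad|\log g'-\log h'|\le\eta\ \text{ on }I.
\]
Then $|g-h|=O(\eta r)$ on $I$, while $h'\ge e^{-D}r/2$ there; the implied constants depend only on $D$. So for small $\eta$ the element $\varphi=h^{-1}g$ maps the middle half $I'$ of $I$ into $I$, and for $y\in I'$ we have
\[
|\varphi(y)-y|=O(\eta),\qquad|\log\varphi'(y)|=|\log g'(y)-\log h'(\varphi(y))|=O(\eta).
\]
For $\eta$ small enough, independently of $r$, local discreteness forces $\varphi=\id$, a contradiction. Take $K=2N/\eta$.
\end{proof}

\begin{dfn}
Let $\Pi\subset G$ be a submonoid. A finite set $F\subset\Pi$ is \emph{separated} if the sets $\Pi g$, $g\in F$, are pairwise disjoint.
\end{dfn}

\begin{prop}\label{p:count}
No submonoid $\Pi\subset G$ has both of the following properties at every $x\in\Lambda$:
\begin{enumerate}[\rm(a)]
\item $g'(x)<1$ for some $g\in\Pi$;
\item the sums $\sum_{g\in F}\min\{g'(x),1\}$, over separated sets $F\subset\Pi$, are unbounded.
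\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\Pi$ does. By (a) and compactness there are $\theta_0<1$ and a finite set $V\subset\Pi$ such that at each point of $\Lambda$ some element of $V$ has derivative at most $\theta_0$. Let $\kappa\in(0,1)$ be a lower bound for the derivatives of the elements of $V$.

Given $x\in\Lambda$, take a separated set for which the sum in (b) exceeds $1/\kappa$. Multiply each of its elements $g$ with $g'(x)\ge1$ on the left by contracting elements of $V$, one at a time, until the derivative at $x$ drops below $1$. That derivative is then at least $\kappa$. The new set is still separated, its elements have derivative less than $1$ at $x$, and these derivatives add up to more than $1$.

These strict inequalities persist near $x$. By compactness there are $\theta<1<\lambda$, $\delta>0$ and a finite set $E\subset\Pi$ such that each $y\in\Lambda$ has a separated set $F(y)\subset E$ with
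\[
c'\le\theta\ \text{ on }(y-\delta,y+\delta)\ \text{ for all }c\in F(y),\qquad\sum_{c\in F(y)}c'(y)\ge\lambda.
\]
Fix $x\in\Lambda$, put $I=(x-\delta,x+\delta)$, and define
\[
F_0=\{\id\},\qquad F_{n+1}=\{cg\mid g\in F_n,\ c\in F(g(x))\}.
\]
By induction the products listed are distinct and $F_n$ is separated. Hence
\[
\sum_{g\in F_n}g'(x)\ge\lambda^n.
\]
Also by induction, each $g\in F_n$ has $g'\le\theta^n$ on $I$, and so maps $I$ into the $\delta$-neighbourhood of $g(x)$. From $(\log(cg)')'=((\log c')'\circ g)\,g'+(\log g')'$ we get, for all $n$ and all $g\in F_n$,
\[
|(\log g')'|\le D:=\frac1{1-\theta}\max_{c\in E}\|(\log c')'\|_\infty\qquad\text{on }I.
\]
Since $E$ is finite, the numbers $g'(x)$, $g\in F_n$, lie in $O(n)$ dyadic intervals $(r/2,r]$ with $r\le1$. By Lemma~\ref{l:pack}, each such interval contributes at most $K$ to their sum. Thus $\lambda^n=O(n)$, which is absurd.
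\end{proof}

\section{Theorem \ref{t:main}, first part: Virtual freeness}\label{s:free}

Let $G$ be as in Theorem~\ref{t:main}. By Theorem~\ref{t:nonmin} it has no finite orbit, and it is virtually free if its minimal set is exceptional. So assume that $G$ acts minimally. Then all its subgroups are locally discrete. Split $G$ by Theorem~\ref{t:stallings}.

\begin{prop}\label{p:factor}
No factor of the splitting acts minimally.
\end{prop}

\begin{proof}
Suppose that a factor $H$ does. For an amalgamated product, let $\sigma$ be an element of the other factor outside $Z$. For an HNN extension, let $\sigma$ be the stable letter, with $Z\subset H$ and $\sigma Z\sigma^{-1}\subset H$. Let $T$ be a set of representatives of the cosets $Zh\ne Z$ in $H$. By the normal form theorems \cite[\S IV.2]{LS}, the elements $\sigma t$, $t\in T$, freely generate a free monoid $\Pi$. In particular every finite subset of $\sigma T$ is separated.

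Each $h\in H\setminus Z$ is of the form $zt$ with $z\in Z$, $t\in T$, and the ratio $(\sigma t)'/h'$ is bounded above and below by positive constants independent of $h$. Let $x\in\T$. Lemma~\ref{l:hyp}.ii, applied to $H$, gives $\inf_{t\in T}(\sigma t)'(x)=0$, which implies (a). Lemma~\ref{l:div}, applied to $H$, gives $\sum_{t\in T}(\sigma t)'(x)=\infty$. This series still diverges when its terms are truncated at $1$, which is (b). This contradicts Proposition~\ref{p:count}.
\end{proof}

Each factor therefore has a finite orbit or an exceptional minimal set, and is virtually free by Theorem~\ref{t:nonmin}. By Theorem~\ref{t:KPS}, so is $G$.

\section{Theorem \ref{t:main}, second part: Property \texorpdfstring{$\pstar$}{(*)}}\label{s:star}

\subsection{Reduction and outline}

Let $G$ be as in Theorem~\ref{t:main}, with $\Lambda$ the circle or a Cantor set. By Section~\ref{s:free} it has a free normal subgroup $G_0$ of finite index, whose rank is finite and at least $2$. This subgroup has no finite orbit. Its unique minimal set is contained in $\Lambda$ and is $G$-invariant, so it equals $\Lambda$. Hence $G_0$ is locally discrete, and property $\pstar$ for $G_0$ implies it for $G$.

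We may thus assume that $G$ is free. Let $S$ consist of a basis and its inverses, so that $\#S\ge4$, and identify elements with reduced words. Step 1 constructs intervals, called tiles, on which the generators play ping-pong. Step 2 shows that their endpoints have nontrivial stabilizers and that there are finitely many tiles. Step 3 shows that the orbit of a non-expandable point of $\Lambda$ contains an endpoint.

\subsection{Step 1: Tiles and their returns}

For $t\in S$, call a reduced word \emph{$t$-admissible} if it is trivial or its first letter is not $t^{-1}$. Set
\[
P_t(x)=\sup\Big\{\sum_{i=0}^ng_i'(x)\ \Big|\ g=s_n\cdots s_1\text{ is $t$-admissible}\Big\},\qquad X_t=\{x\in\T\mid P_t(x)<\infty\}.
\]

\begin{lem}\label{l:X}
Let $t\in S$.
\begin{enumerate}[\bf i.]
\item The set $X_t$ is open, and $P_t$ is bounded on its compact subsets.
\item If $g\ne\id$ is $t$-admissible and has last letter $s$, then $g(X_t)\subset X_s$.
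\item If $x\in X_t\cap\Lambda$, then $x\notin X_s$ for $s\ne t$, and $t^{-1}(x)\notin X_{t^{-1}}$.
\item The set $X_t$ meets $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion i follows from Lemma~\ref{l:schwartz}, and ii from $P_t(x)\ge g'(x)P_s(g(x))$. If iii failed, the sums at $x$ would be bounded along the words beginning with $t^{-1}$ as well as along the others, contrary to Lemma~\ref{l:div}.

For iv, suppose that $P_t=\infty$ on $\Lambda$. Let $\Pi$ consist of $\id$ and the words whose first and last letters are both $t$. Products in $\Pi$ have no cancellation, so a finite subset is separated if none of its words is an initial segment of another. If $g$ has first letter $t$ and last letter $s$, and $r\in S\setminus\{s^{-1},t^{-1}\}$, then $trg\in\Pi$, and its derivative differs from $g'$ by a bounded factor. We check the conditions of Proposition~\ref{p:count} at $x\in\Lambda$, which gives a contradiction.

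(a) Take $f$ and $U$ from Lemma~\ref{l:hyp}.ii. For each $u\in U$ the words $f^nu$ converge to an infinite reduced word. Choose $w$ with first letter $t$ such that $w^{-1}$ is an initial segment of none of these finitely many infinite words. Choose $u\in U$ with $(f^nu)'(w(x))\to0$. For large $n$ the reduced form of $g=f^nuw$ has first letter $t$, and $(trg)'(x)<1$.

(b) Since $P_t(t(x))=\infty$, the sums $\sum_ig_i'(x)$ are unbounded over words $g=s_n\cdots s_1$ with $s_1=t$. So are the sums $\sum_i\min\{g_i'(x),1\}$. Indeed, let $L=\max_{s\in S}\|s'\|_\infty$. If the truncated sum is at most an integer $M$, then at most $M$ terms are $\ge1$, so every term is at most $L^M$ and the full sum is at most $ML^M$. Now for $1\le i<n$ choose $r_i\in S\setminus\{s_i^{-1},t^{-1},s_{i+1}\}$. The words $tr_ig_i\in\Pi$ form a separated set, because $tr_ig_i$ and $tr_jg_j$ differ in their $(i+1)$-th letter when $i<j$. This gives (b).
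\end{proof}

A \emph{tile} with \emph{label} $t$ is a connected component of $X_t$ that meets $\Lambda$. Since $\Lambda$ is perfect, iii and iv show that $X_t$ omits infinitely many points. So a tile is an open interval with two distinct endpoints, neither of which lies in $X_t$.

Say that open intervals are \emph{$\Lambda$-disjoint} if each meets $\Lambda$ and no two share a point of $\Lambda$. Such intervals cover each point at most twice, since one that meets a component of $\T\setminus\Lambda$ contains an endpoint of that component. Their total length is therefore at most $2$. By iii, the tiles are $\Lambda$-disjoint.

\paragraph{Returns --}
Fix a tile $I$ with label $t$, and write \emph{admissible} for $t$-admissible. A \emph{return} is an admissible word $k\ne\id$ with $k(I)\subset I$. Its last letter is $t$, by ii and iii. It is a \emph{first return} if no shorter initial segment is a return. Let $R$ be the set of admissible words none of whose initial segments, the whole word included, is a return.

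\begin{lem}\label{l:nest}
Let $g\ne h$ be admissible, with $g$ no longer than $h$. If $g(I)$ and $h(I)$ share a point of $\Lambda$, then $h=gk$ without cancellation, where $k$ is a return.
\end{lem}

\begin{proof}
If $g\ne\id$, then $g$ and $h$ have the same last letter by Lemma~\ref{l:X}.ii--iii; delete it and repeat. We end with an admissible $k\ne\id$ such that $k(I)$ meets $I\cap\Lambda$. Its last letter is $t$, so the interval $k(I)$ lies in $X_t$, and hence in $I$.
\end{proof}

It follows that the intervals $g(I)$, $g\in R$, are $\Lambda$-disjoint, and so are the images of $I$ under the first returns. All proper initial segments of these words lie in $R$, so for each of them the right-hand side of \eqref{e:dist} is at most $2C$. With $B=2e^{2C}/|I|$ we obtain
\begin{equation}\label{e:B}
\sum_{g\in R}\max_{\overline I}g'\le B,\qquad\sum_{k\text{ first return}}\max_{\overline I}k'\le B.
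\end{equation}

\begin{lem}\label{l:returns}
Let $I$ be a tile.
\begin{enumerate}[\bf i.]
\item If a first return $k$ fixes an endpoint $a$ of $I$, some neighbourhood of $a$ is disjoint from the images of $I$ under all other first returns.
\item Every open set meeting $\Lambda$ meets a tile.
\item No return $k$ satisfies $k(J)=J$ for an open interval $J\subset I$ meeting $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For i, pick $y\in k(I)\cap\Lambda$. Any other image is a subinterval of $I$ that avoids $y$ and is not contained in $k(I)$. So it lies on the far side of $y$ from $a$.

Now let $W$ be an open set meeting $\Lambda$. Take $U$ as in \eqref{e:cover}, let $\ell$ bound the lengths of its words, and fix $y\in I\cap\Lambda$. There are at least $3^n$ admissible words $w$ of length $n>\ell$. For each of them some $u\in U$ has $uw(y)\in W$, and $uw$ is nontrivial and admissible. So at least $3^n/\#U$ nontrivial admissible words $g$ of length at most $n+\ell$ satisfy $g(y)\in W$. By Lemma~\ref{l:X}.ii, this proves ii.

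If $k(J)=J$, take $W=J$. Each of these words has $g(y)\in k^m(I)$ for all $m\ge1$. By Lemma~\ref{l:nest}, $g$ is a final segment of $k^m$ for large $m$. There is only one such word of each length, so $3^n/\#U\le n+\ell$ for all $n>\ell$. This is absurd, and iii follows.
\end{proof}

\subsection{Step 2: Periodic endpoints and finiteness}

\begin{lem}\label{l:end}
Each endpoint $a$ of a tile $I$ is fixed by a first return $k$ with $k'(a)\ge1$.
\end{lem}

\begin{proof}
Let $t$ be the label of $I$, and suppose that the set $A$ of endpoints for which this fails is nonempty. We claim that there are a closed neighbourhood $N$ of $A$ in $\overline I$, a compact set $Q\subset I$ and $\theta<1$ such that, for every first return $k$ and every $x\in N$,
\begin{equation}\label{e:alt}
\text{either}\quad k(x)\in Q,\qquad\text{or}\quad k(x)\in N\ \text{ and }\ k'(x)\le\theta.
\end{equation}
By \eqref{e:B} and Lemma~\ref{l:returns}.i, all first returns outside a finite set $\Phi$ fix no endpoint and have $k'\le1/2$ on $\overline I$. For $k\in\Phi$ and $a\in A$, either $k(a)\in I$, or $k(a)=a$ and $k'(a)<1$. So \eqref{e:alt} holds for $k\in\Phi$ when $N$ consists of short intervals at the points of $A$. For $k\notin\Phi$, Lemma~\ref{l:returns}.i shows that $k(\overline I)$ avoids a fixed neighbourhood of any endpoint not in $A$. Enlarging $Q$ and taking $\theta\ge1/2$ proves the claim.

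Let $M_n<\infty$ be the supremum of $\sum_ig_i'(x)$ over $x\in N$ and admissible words $g$ of length at most $n$. Such a word either lies in $R$, or equals $hk$ without cancellation, with $k$ a first return and $h$ admissible. In the second case the proper initial segments of $k$ contribute at most $B$, and the remaining terms are $k'(x)$ times the sum for $h$ at $k(x)$. By \eqref{e:B} and \eqref{e:alt},
\[
M_n\le B+B\sup_QP_t+\theta M_{n-1}.
\]
So $(M_n)$ is bounded and $A\subset X_t$, which is impossible for endpoints of $I$.
\end{proof}

Denote by $k_I^-$ and $k_I^+$ the first returns fixing the left and the right endpoint of $I$. They are unique by Lemma~\ref{l:returns}.i, and distinct by Lemma~\ref{l:returns}.iii.

\begin{lem}\label{l:finite}
There are finitely many tiles.
\end{lem}

\begin{proof}
Let $I$ be a tile with label $t$ and left endpoint $a$. Write $k_I^-=s_n\cdots s_1$, with initial segments $g_i$, and let $I_i$ be the tile containing $g_i(I)$. Thus $I_0=I_n=I$, and $I_i$ has label $s_i$ for $i\ge1$. The point $g_i(a)$ is the left endpoint of $I_i$, since otherwise Lemma~\ref{l:X}.ii would give $a=k_I^-(a)\in X_t$. Tiles with the same left endpoint are nested, hence equal. So $I_i$ alone determines $I_{i-1}$: apply the inverse of its label to its left endpoint. The \emph{left cycles} $\{I_1,\dots,I_n\}$ are therefore the periodic orbits of a single map on tiles, and they partition the tiles into finite sets. The same holds for the \emph{right cycles}, defined by the words $k_I^+$.

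Suppose that there are infinitely many tiles, and fix $\eps>0$ with $e^{-2C\eps}\ge9/10$. The tiles outside some finite family have total length less than $\eps$, and only finitely many cycles meet that family. So there is a tile $I$ whose two cycles each have total length less than $\eps$. The images of $I$ under the proper initial segments of $k_I^\pm$ are $\Lambda$-disjoint and lie in the corresponding cycle, so their total length is at most $2\eps$. By \eqref{e:dist} and Lemma~\ref{l:end}, $(k_I^\pm)'\ge9/10$ on $I$.

Identify $I$ affinely with $(0,1)$. A map of $[0,1]$ into itself with derivative at least $9/10$ moves no point by more than $1/10$. Hence $k_I^-(I)$ and $k_I^+(I)$ both contain $(1/10,9/10)$. As they are $\Lambda$-disjoint, this interval lies in a component $\Gamma$ of $\T\setminus\Lambda$. Both maps send $1/2$ into $\Gamma$, so they preserve $\Gamma$ and fix its endpoints. One of these endpoints lies in $I$, because $I$ meets $\Lambda$. It is a point of $\Lambda$ in $k_I^-(I)\cap k_I^+(I)$, a contradiction.
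\end{proof}

\subsection{Step 3: Non-expandable points}

Suppose that $x\in\Lambda$ is non-expandable and has trivial stabilizer. By Lemmas~\ref{l:returns}.ii and~\ref{l:finite}, the closures of the tiles cover $\Lambda$. By Lemma~\ref{l:end}, the orbit of $x$ contains no endpoint of a tile. So each point of the orbit lies in a unique tile.

Put $x_0=x$. Given $x_n$, let $I_n$ be its tile, $t_n$ the label of $I_n$, and $x_{n+1}=t_n^{-1}(x_n)$. Lemma~\ref{l:X}.iii gives $t_{n+1}\ne t_n^{-1}$. For $m<n$ the word $t_m\cdots t_{n-1}$ is therefore reduced and $t_n$-admissible. It sends $x_n$ to $x_m$ and $I_n$ into $I_m$. Its derivative at $x_n$ is $e_m/e_n$, where $e_0=1$ and
\[
e_n=(t_{n-1}^{-1}\cdots t_0^{-1})'(x)\le1.
\]
Consequently
\[
P_{t_n}(x_n)\ge\frac{e_0+\dots+e_n}{e_n}\longrightarrow\infty,
\]
because either the numerator tends to infinity or the denominator tends to zero.

The sequence $(x_n)$ visits some tile $I$ infinitely often. Let $y_0,y_1,\dots$ be the successive visits, so that $y_{j-1}=k_j(y_j)$ for a first return $k_j$ of $I$. By Lemma~\ref{l:X}.i, the $y_j$ accumulate only on endpoints of $I$. Let $a$ be an accumulation point, $b$ the other endpoint, and $k$ the first return fixing $a$. When $y_{j-1}$ is close to $a$, Lemma~\ref{l:returns}.i forces $k_j=k$. Then $y_j=k^{-1}(y_{j-1})$ is far from $b$, so for large $j$ it is again close to $a$.

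Thus some $y\in I\cap\Lambda$ has all its iterates $k^{-j}(y)$ in $I$, and they converge to $a$, necessarily monotonically. If $J_0\subset I$ is the open interval between $a$ and $y$, then $k(J_0)\supset J_0\cup\{y\}$. So $J=\bigcup_{j\ge0}k^j(J_0)$ is an open subinterval of $I$ that meets $\Lambda$ and satisfies $k(J)=J$. This contradicts Lemma~\ref{l:returns}.iii.

Hence $G$ has property $\pstar$, and Theorem~\ref{t:main} is proved. \qed

\end{document}
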